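# A single contraction for a Cahn–Hilliard type tumour growth system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colli, Gilardi and Hilhorst proved global well-posedness for a phase field model of tumour growth with a possibly singular potential. We prove their theorem from one Lipschitz estimate, taking the source terms as the unknowns. The estimate gives existence and uniqueness together, on the whole time interval. The proof uses no Galerkin scheme, compactness, weak convergence or Lyapunov functional.

## 1. The theorem and its earlier proofs

Let $\Omega\subset\mathbb R^3$ be a bounded smooth domain, let $T>0$, and put $Q=\Omega\times(0,T)$. Set
$$H=L^2(\Omega),\qquad V=H^1(\Omega),\qquad W=\{v\in H^2(\Omega):\partial_\nu v=0\text{ on }\partial\Omega\}.$$
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $H$ and its powers. We abbreviate $L^q(0,T;E)$ to $L^q(E)$, and similarly for $H^1(E)$. The solution space is
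$$X=H^1(H)\cap L^2(W)\subset C([0,T];V).$$
The problem is
$$
\begin{aligned}
&\alpha\mu_t+u_t-\Delta\mu=R, && R=p(u)(\sigma-\gamma\mu),\\
&\tau u_t-\Delta u+\xi+\lambda'(u)=\mu, && \xi\in\beta(u),\\
&\sigma_t-\Delta\sigma=-R, && (\mu,u,\sigma)(0)=(\mu_0,u_0,\sigma_0).
\end{aligned}\tag{P}
$$
The equations and the inclusion hold a.e. in $Q$. The Neumann boundary conditions are part of the definition of $X$.

**Theorem 1.** *Assume that:*

- *$\alpha,\tau>0$ and $\gamma\in\mathbb R$;*
- *$p:\mathbb R\to\mathbb R$ is bounded and Lipschitz;*
- *$\lambda\in C^1(\mathbb R)$ and $\lambda'$ is Lipschitz;*
- *$\beta=\partial B$, where $B:\mathbb R\to[0,+\infty]$ is proper, convex and lower semicontinuous;*
- *$\mu_0,u_0,\sigma_0\in V$ and $B(u_0)\in L^1(\Omega)$.*

*Then (P) has exactly one solution $(\mu,u,\sigma,\xi)\in X^3\times L^2(Q)$.*

This contains the main theorem of Colli, Gilardi and Hilhorst [3, Theorem 2.2], who also assume $\tau=\alpha<1$, $\gamma>0$, $p\ge0$ and $\lambda\ge0$.

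### Earlier proofs

The proof in [3] regularises $\beta$ in the coupled system and solves the regularised system by a Galerkin scheme, which is only sketched. It then derives three families of a priori estimates and passes to the limit by compactness and monotonicity. Uniqueness needs a separate argument in a dual norm.

Later proofs extend the result and also rely on approximating the coupled system.

- Colli, Gilardi, Rocca and Sprekels [4, Theorem 2.2] allow $\tau\ne\alpha$ and $\mu_0,\sigma_0\in H$. They start from [3] and add a further approximation and compactness argument.
- Kurima [9] treats general domains with constant $p$, using two regularisations and local compactness.
- Colli, Gilardi and Sprekels [5] treat fractional operators by regularisation and time discretisation.
- Colli, Signori and Sprekels [6, Section 2] include chemotaxis. Their existence argument is the shortest I know. It omits the construction of the regularised solutions, then uses three estimates and the Aubin–Lions lemma. Uniqueness is again proved separately.

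### What is new

The contribution is the proof. If the sources $\mu-\lambda'(u)$ and $R$ are prescribed, (P) splits into three scalar equations that can be solved in turn. Recomputing the sources defines a map $\Phi$ on $L^2(Q)^2$. In exponentially weighted norms, we show that
$$|\Phi x-\Phi y|_k\le Ck^{-1/2}(1+|y|_0)\,|x-y|_k .$$
The constant depends on only one of the two arguments. Taking $y=0$ therefore gives arbitrarily large invariant balls, and increasing $k$ makes $\Phi$ a contraction on each of them. This one inequality replaces the approximation of the coupled system, its energy estimates, the passage to the limit and the uniqueness argument. To my knowledge, the theorem has not been proved this way before.

The ingredients are classical. Weighted norms go back to Bielecki [1]. Integrating the first equation in time is a familiar device for phase field systems, and appears in the uniqueness proof of [5]. The scalar Lemma 2 belongs to the theory of Brezis [2]. We prove it in full, using a convergence argument of Crandall and Pazy [7], so that no existence theorem for a nonlinear PDE is assumed. It is the only place where $\beta$ is regularised.

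**Sections 2 and 3 are the complete proof of Theorem 1.** Section 4 recovers the extension in [4]. The appendix gives short proofs of the two other theorems of [3].

## 2. Two lemmas

We use Banach's fixed point theorem, the chain rule for Sobolev functions, and three textbook facts.

**(F1) Sobolev embedding.** $W\subset L^\infty(\Omega)$ continuously.

**(F2) The linear heat equation** [11]. For $a>0$, $h\in L^2(Q)$ and $v_0\in V$, the problem $av_t-\Delta v=h$, $v(0)=v_0$, has a unique solution $v\in X$, and
$$\|v\|_X\le C(\|h\|_{L^2(Q)}+\|v_0\|_V).$$
For every $v\in X$, the function $\|\nabla v\|^2$ is absolutely continuous, with derivative $-2(\Delta v,v_t)$.

**(F3) Convex functions on the line** [2, Chapter II]. The graph $\beta$ is closed and monotone. For $\varepsilon>0$, the function
$$B_\varepsilon(r)=\min_s\Big\{B(s)+\frac{|r-s|^2}{2\varepsilon}\Big\}$$
is $C^1$ and satisfies $0\le B_\varepsilon\le B$. Its derivative $\beta_\varepsilon$ is nondecreasing and Lipschitz, and $\beta_\varepsilon(r)\in\beta(r-\varepsilon\beta_\varepsilon(r))$.

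On $L^2(Q)$ and its powers we use the equivalent norms
$$|x|_k^2=\int_0^Te^{-2kt}\|x(t)\|^2\,dt,\qquad k\ge0 .$$
For $k>0$, the Cauchy–Schwarz inequality gives
$$\int_0^t\|x(s)\|\,ds\le k^{-1/2}e^{kt}\,|x|_k.\tag{1}$$

**Lemma 2 (the scalar equation).** *For each $f\in L^2(Q)$ there is exactly one pair $(u,\xi)\in X\times L^2(Q)$ with*
$$\tau u_t-\Delta u+\xi=f,\qquad \xi\in\beta(u),\qquad u(0)=u_0 .$$
*It satisfies*
$$\tau^2|u_t|_0^2+|\xi|_0^2\le|f|_0^2+\tau\|\nabla u_0\|^2+2\tau\int_\Omega B(u_0).\tag{2}$$
*The solutions for two sources $f_1,f_2$ satisfy*
$$\tau\|u_1(t)-u_2(t)\|\le\int_0^t\|f_1-f_2\|\,ds.\tag{3}$$

*Proof.* Test the difference of two equations with $w=u_1-u_2$. Monotonicity gives
$$\frac\tau2\frac d{dt}\|w\|^2\le\|f_1-f_2\|\,\|w\|.$$
This implies (3), and hence uniqueness. Taking $B=0$ shows that (3) also holds for the linear heat equation.

For existence, given $\zeta\in L^2(Q)$, let $S\zeta\in X$ solve $\tau v_t-\Delta v=f-\zeta$ with $v(0)=u_0$. By (3) and (1), $S$ has Lipschitz constant at most $\tau^{-1}\sqrt{T/k}$ in $|\cdot|_k$. So $\zeta\mapsto\beta_\varepsilon(S\zeta)$ is a contraction for large $k$. Let $\xi_\varepsilon$ be its fixed point and put $u_\varepsilon=S\xi_\varepsilon$. Then
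$$\tau\partial_tu_\varepsilon-\Delta u_\varepsilon+\xi_\varepsilon=f,\qquad \xi_\varepsilon=\beta_\varepsilon(u_\varepsilon).$$
Square this equation and integrate over $\Omega$:
$$
\begin{aligned}
\|f\|^2={}&\tau^2\|\partial_tu_\varepsilon\|^2+\|\Delta u_\varepsilon\|^2+\|\xi_\varepsilon\|^2+2(\nabla\xi_\varepsilon,\nabla u_\varepsilon)\\
&+\tau\frac d{dt}\Big(\|\nabla u_\varepsilon\|^2+2\int_\Omega B_\varepsilon(u_\varepsilon)\Big).
\end{aligned}
$$
The term $(\nabla\xi_\varepsilon,\nabla u_\varepsilon)$ is nonnegative because $\beta_\varepsilon$ is nondecreasing. Integrating in time and using $0\le B_\varepsilon\le B$ gives (2) for $(u_\varepsilon,\xi_\varepsilon)$.

Now let $0<\delta<\varepsilon$. We have
$$\int_Q(\xi_\varepsilon-\xi_\delta)(\varepsilon\xi_\varepsilon-\delta\xi_\delta)\le\int_Q(\xi_\varepsilon-\xi_\delta)(u_\varepsilon-u_\delta)\le0.$$
The first inequality is monotonicity, since $\xi_\varepsilon\in\beta(u_\varepsilon-\varepsilon\xi_\varepsilon)$. The second follows by testing the difference of the equations with $u_\varepsilon-u_\delta$. Twice the left side equals
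$$(\varepsilon+\delta)|\xi_\varepsilon-\xi_\delta|_0^2+(\varepsilon-\delta)\big(|\xi_\varepsilon|_0^2-|\xi_\delta|_0^2\big).$$
Therefore
$$|\xi_\varepsilon-\xi_\delta|_0^2\le|\xi_\delta|_0^2-|\xi_\varepsilon|_0^2 .$$
So $|\xi_\varepsilon|_0$ increases as $\varepsilon\downarrow0$. Being bounded, it converges, and the same inequality shows that $\xi_\varepsilon$ converges strongly in $L^2(Q)$ to some $\xi$.

By (F2), $u_\varepsilon\to u:=S\xi$ in $X$, and (2) passes to the limit. Along a sequence, $(u_\varepsilon-\varepsilon\xi_\varepsilon,\xi_\varepsilon)\to(u,\xi)$ a.e. in $Q$. Since $\beta$ is closed, $\xi\in\beta(u)$. ∎

**Lemma 3 (the fixed point).** *Let $Y=L^2(Q)^2$. Suppose that $\Phi:Y\to Y$ satisfies*
$$|\Phi x-\Phi y|_k\le\theta_k\,(1+|y|_0)\,|x-y|_k\qquad(x,y\in Y,\ k\ge1),$$
*where $\theta_k\to0$ as $k\to\infty$. Then $\Phi$ has exactly one fixed point.*

*Proof.* Fix $j$ with $\theta_j\le\frac12$. Taking $y=0$ gives $|\Phi x|_j\le|\Phi0|_j+\frac12|x|_j$. Hence $\Phi$ maps the closed ball $K=\{|x|_j\le r\}$ into itself whenever $r\ge2|\Phi0|_j$.

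On $K$ we have $|y|_0\le e^{jT}r$. Thus, for large $k$, $\Phi$ is a contraction of the complete metric space $(K,|\cdot|_k)$, and it has exactly one fixed point in $K$. Since $r$ can be arbitrarily large, it has exactly one in $Y$. ∎

## 3. Proof of Theorem 1

In this section, constants $C$ depend only on $\Omega$, $T$ and the data of Theorem 1.

**The map.** Given $x=(f,g)\in Y$, use Lemma 2 and (F2) to solve in turn
$$
\begin{aligned}
\tau u_t-\Delta u+\xi&=f,\qquad \xi\in\beta(u),\\
\alpha\mu_t-\Delta\mu&=g-u_t,\\
\sigma_t-\Delta\sigma&=-g,
\end{aligned}\tag{4}
$$
with the prescribed initial values. This determines a unique $(\mu,u,\sigma,\xi)\in X^3\times L^2(Q)$. Put
$$z=\sigma-\gamma\mu,\qquad \Phi x=\big(\mu-\lambda'(u),\ p(u)z\big)\in Y.$$
Every fixed point of $\Phi$ gives a solution of (P). Conversely, every solution of (P) arises from the fixed point $x=(\mu-\lambda'(u),R)$. It therefore suffices to check the hypothesis of Lemma 3.

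First, (F1), (F2) and (2) give
$$\|z\|_{L^2(L^\infty(\Omega))}\le C\|z\|_X\le C(1+|g|_0+|u_t|_0)\le C(1+|x|_0).\tag{5}$$

**The estimate.** Take $x_1,x_2\in Y$ and denote differences by a bar, so that $\bar u=u_1-u_2$, and so on. Put
$$d=k^{-1/2}|\bar x|_k,\qquad G(t)=\int_0^t\bar g\,ds,\qquad m(t)=\int_0^t\bar\mu\,ds .$$
Apply (3) to the first and third equations of (4), and use (1). This gives
$$\|\bar u(t)\|+\|\bar\sigma(t)\|+\|G(t)\|\le Ce^{kt}d.\tag{6}$$
In particular, $|\bar u|_k+|\bar\sigma|_k+|G|_k\le Cd$.

Integrating the difference of the second equations in time gives
$$\alpha\bar\mu-\Delta m=G-\bar u .$$
Test this with $e^{-2kt}\bar\mu=e^{-2kt}m_t$ and integrate over $(0,T)$. The Laplacian contributes
$$\frac12\int_0^Te^{-2kt}\frac d{dt}\|\nabla m\|^2\,dt=\frac12e^{-2kT}\|\nabla m(T)\|^2+k|\nabla m|_k^2\ge0.$$
Hence $\alpha|\bar\mu|_k\le|G-\bar u|_k\le Cd$.

Finally,
$$p(u_1)z_1-p(u_2)z_2=p(u_1)\bar z+\big(p(u_1)-p(u_2)\big)z_2 .$$
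Since $p$ is bounded and $p,\lambda'$ are Lipschitz,
$$|\Phi x_1-\Phi x_2|_k\le C\big(|\bar\mu|_k+|\bar u|_k+|\bar\sigma|_k+|z_2\bar u|_k\big).$$
The first three terms are at most $Cd$. By (5) and (6), the last satisfies
$$|z_2\bar u|_k\le\|z_2\|_{L^2(L^\infty(\Omega))}\,\sup_{t}e^{-kt}\|\bar u(t)\|\le C(1+|x_2|_0)\,d .$$
We have proved
$$|\Phi x_1-\Phi x_2|_k\le Ck^{-1/2}(1+|x_2|_0)\,|x_1-x_2|_k .$$
Lemma 3 applies, and Theorem 1 follows. ∎

## 4. Square-integrable initial data

The same map gives [4, Theorem 2.2] without approximating the data.

**Corollary 4.** *In Theorem 1, weaken the assumption on $\mu_0,\sigma_0$ to $\mu_0,\sigma_0\in H$. Then (P) has exactly one solution with*
$$u\in X,\qquad\xi\in L^2(Q),\qquad\mu,\sigma\in H^1(V^*)\cap L^2(V),$$
*the first and third equations being understood in the usual weak sense.*

*Proof.* The unique weak solutions of the linear equations in (4) are
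$$\mu=e^{t\Delta/\alpha}\mu_0+\tilde\mu,\qquad \sigma=e^{t\Delta}\sigma_0+\tilde\sigma,$$
where $\Delta$ is the Neumann Laplacian and $\tilde\mu,\tilde\sigma\in X$ have zero initial values. The semigroup terms cancel in differences. Moreover, $z=z^0+\tilde z$, where $z^0$ is independent of $x$ and $\tilde z$ satisfies (5). So the only new term in Section 3 is $|z^0\bar u|_k$.

The spectral theorem gives $\int_0^\infty t\|\Delta e^{t\Delta}v\|^2dt\le\frac14\|v\|^2$. With (F1) and the elliptic estimate $\|v\|_W\le C(\|v\|+\|\Delta v\|)$, this yields $\int_0^Tt\|z^0\|_\infty^2dt<\infty$.

Inequality (1) also holds with $\min\{t,1/k\}^{1/2}$ in place of $k^{-1/2}$. Hence, by (3),
$$|z^0\bar u|_k\le\tau^{-1}\Big(\int_0^T\min\{t,1/k\}\,\|z^0\|_\infty^2\,dt\Big)^{1/2}|\bar x|_k .$$
The integral tends to $0$ as $k\to\infty$ by dominated convergence, so Lemma 3 still applies. ∎

## Appendix. The two other theorems of [3]

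Nothing here is needed for Theorem 1. As in [3], assume in addition that
$$\tau=\alpha\in(0,1),\qquad\gamma>0,\qquad p\ge0,\qquad\lambda\ge0,$$
and put $F=B+\lambda$. By Theorem 1, the solution is defined for all $t\ge0$.

The energy estimate, the limit $\alpha\to0$ and the final uniqueness computation below follow [3]. Two steps differ. We study the $\omega$-limit set at well-chosen single times. We also obtain regularity for the limit problem from Duhamel's formula, in place of the backward extension and difference quotients of [3]. For a direct study of the limit problem, see [8].

### A.1. The energy estimate

We use the chain rule [2, Lemme 3.3]: if $u\in H^1(H)$, $\xi\in L^2(Q)$ and $\xi\in\beta(u)$, then $\int_\Omega B(u)$ is absolutely continuous with derivative $(\xi,u_t)$.

Testing the equations of (P) with $\mu$, $u_t$ and $\sigma/\gamma$ gives
$$
\begin{aligned}
&\frac d{dt}\Big(\frac\alpha2\|\mu\|^2+\frac12\|\nabla u\|^2+\int_\Omega F(u)+\frac1{2\gamma}\|\sigma\|^2\Big)\\
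&\qquad+\|\nabla\mu\|^2+\alpha\|u_t\|^2+\frac1\gamma\|\nabla\sigma\|^2+\frac1\gamma\int_\Omega p(u)z^2=0 .
\end{aligned}
$$
Also, $\int_\Omega(\alpha\mu+u+\sigma)$ is conserved, and $R^2\le(\sup p)\,p(u)z^2$. With Poincaré's inequality we obtain
$$\sup_{t\ge0}\big(\alpha\|\mu\|^2+\|u\|_V^2+\|\sigma\|^2\big)+\int_0^\infty\big(\|\nabla\mu\|^2+\alpha\|u_t\|^2+\|R\|^2\big)dt\le C,\tag{7}$$
with $C$ independent of $\alpha$.

### A.2. Long-time behaviour

**Theorem 5** ([3, Theorem 2.4]). *Let $U=(\mu,u,\sigma)$, and let $\omega$ be the set of strong limits in $V^3$ of sequences $U(t_n)$ with $t_n\uparrow\infty$. Then $\omega$ is nonempty. If $(\mu_*,u_*,\sigma_*)\in\omega$, then $\mu_*$ and $\sigma_*$ are constant, $u_*\in W$, and a.e. in $\Omega$*
$$p(u_*)(\sigma_*-\gamma\mu_*)=0,\qquad-\Delta u_*+\beta(u_*)+\lambda'(u_*)\ni\mu_* .$$

*Proof.* Squaring $av_t-\Delta v=h$ gives
$$a^2\int_0^t\|v_t\|^2\le\int_0^t\|h\|^2+a\|\nabla v(0)\|^2.$$
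Apply this to $\mu$ and $\sigma$. By (7), the function $D=\|U_t\|^2+\|R\|^2$ is integrable on $(0,\infty)$.

In Lemma 2 we had $(\xi_\varepsilon,\Delta u_\varepsilon)\le0$, and both factors converge strongly in $L^2(Q)$. Hence $(\xi,\Delta u)\le0$ for a.e. $t$, and so
$$\|\Delta u\|^2+\|\xi\|^2\le\|\mu-\lambda'(u)-\alpha u_t\|^2.\tag{8}$$

Given any $t_n\uparrow\infty$, choose $s_n\in(t_n,t_n+1)$ at which the equations and (8) hold and $D(s_n)\le\int_{t_n}^{t_n+1}D$. Then $D(s_n)\to0$ and $\|U(s_n)-U(t_n)\|\to0$. The equations give $\Delta\mu(s_n)\to0$ and $\Delta\sigma(s_n)\to0$ in $H$. By (7) and (8), $U(s_n)$ is bounded in $W^3$ and $\xi(s_n)$ is bounded in $H$.

Along a subsequence, $U(s_n)\to U_*$ weakly in $W^3$ and strongly in $V^3$, and $\xi(s_n)\rightharpoonup\xi_*$ in $H$. In particular, $U_*\in\omega$. The graph of $\beta$ in $H\times H$ is maximal monotone, hence strongly–weakly closed [2, Proposition 2.5]. Thus $\xi_*\in\beta(u_*)$.

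Passing to the limit in the equations at time $s_n$ gives the two stated relations. It also gives $\Delta\mu_*=\Delta\sigma_*=0$, so $\mu_*,\sigma_*\in W$ are constant. Finally, if $U(t_n)$ converges in $V^3$, its limit equals $U_*$. ∎

### A.3. The limit $\alpha\to0$

Call $(\mu,u,\sigma)$ a *limit solution* if
$$\mu\in L^2(V),\qquad u\in H^1(V^*)\cap L^\infty(V)\cap L^2(W),\qquad\sigma\in X,$$
if $u(0)=u_0$ and $\sigma(0)=\sigma_0$, and if, for a.e. $t$ and with $R=p(u)(\sigma-\gamma\mu)$,
$$
\begin{gathered}
\langle u_t,v\rangle+(\nabla\mu,\nabla v)=(R,v)\quad\text{for all }v\in V,\\
\mu=-\Delta u+F'(u),\qquad\sigma_t-\Delta\sigma=-R .
\end{gathered}
$$

**Theorem 6** ([3, Theorem 2.6]). *Assume also that $F\in C^3(\mathbb R)$ and $|F'(r)|\le C(1+|r|^3)$. Let $(\mu_\alpha,u_\alpha,\sigma_\alpha,\xi_\alpha)$ solve (P).*

1. *Every sequence $\alpha\to0$ has a subsequence along which*
$$
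\begin{aligned}
&\mu_\alpha\rightharpoonup\mu\ \text{ in }L^2(V),&&u_\alpha\overset{*}{\rightharpoonup}u\ \text{ in }L^\infty(V)\cap L^2(W),\\
&\sigma_\alpha\rightharpoonup\sigma\ \text{ in }X,&&\partial_t(\alpha\mu_\alpha+u_\alpha)\rightharpoonup u_t\ \text{ in }L^2(V^*).
\end{aligned}
$$
2. *Every such limit is a limit solution.*
3. *If $u_0\in W$, the limit solution is unique, and*
$$\mu\in L^\infty(H)\cap L^2(W),\qquad u\in H^1(H)\cap L^\infty(W)\subset L^\infty(Q).$$

*Proof of 1 and 2.* Here $\xi_\alpha+\lambda'(u_\alpha)=F'(u_\alpha)$. By (7) and $V\subset L^6(\Omega)$, this function is bounded in $L^\infty(H)$. Hence
$$\int_\Omega\mu_\alpha=\int_\Omega\big(\alpha\partial_tu_\alpha+F'(u_\alpha)\big)$$
is bounded in $L^2(0,T)$, and $\mu_\alpha$ is bounded in $L^2(V)$. The equations then bound $u_\alpha$ in $L^2(W)$, $\sigma_\alpha$ in $X$, and $w_\alpha=\alpha\mu_\alpha+u_\alpha$ in $H^1(V^*)\cap L^2(V)$. Since $\alpha\mu_\alpha\to0$ in $L^2(V)$, weak compactness gives part 1. It also gives $u(0)=\lim w_\alpha(0)=u_0$ and $\sigma(0)=\sigma_0$.

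The embedding $H^1(V^*)\cap L^2(V)\subset L^2(Q)$ is compact [10, Chapter 1, Theorem 5.1]. So $w_\alpha$, and hence $u_\alpha$, converges to $u$ in $L^2(Q)$, and a.e. along a further subsequence. It follows that $F'(u_\alpha)\rightharpoonup F'(u)$ and $R_\alpha\rightharpoonup R$ in $L^2(Q)$. Finally, $\alpha\partial_tu_\alpha\to0$ in $L^2(Q)$ by (7), so all equations pass to the limit.

*Proof of 3.* Let $A=-\Delta$ with domain $W$, and take an orthonormal eigenbasis with $Ae_j=a_je_j$. For $h\in L^2(Q)$, let $v_h$ be the function with initial value $u_0$ whose coefficients solve $v_j'+a_j^2v_j=(h,e_j)$. Squaring, integrating and summing over $j$ shows that
$$v_h\in Z:=H^1(H)\cap L^\infty(W)\cap L^2(D(A^2)).$$

For any limit solution, the coefficients $u_j=(u,e_j)$ satisfy
$$u_j'+a_j^2u_j=(R,e_j)-a_j(F'(u),e_j).\tag{9}$$
Hence
$$u(t)=v_R(t)-\int_0^tAe^{-(t-s)A^2}F'(u(s))\,ds,\qquad F'(u)\in L^\infty(H).$$
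For $0<t\le T$, the operator $Ae^{-tA^2}$ has norm at most $Ct^{-3/4}$ from $H$ to $V$, and at most $Ct^{-1}$ from $H$ to $W$. The Hölder and Sobolev inequalities give
$$\|v\|_{W^{1,4}}\le C\|v\|_V^{1/4}\|v\|_W^{3/4}.$$
So its norm from $H$ to $W^{1,4}(\Omega)$ is at most $Ct^{-15/16}$, which is integrable. Therefore $u\in L^\infty(W^{1,4}(\Omega))\subset L^\infty(Q)$.

It follows that
$$\nabla^2F'(u)=F'''(u)\nabla u\otimes\nabla u+F''(u)\nabla^2u\in L^2(Q),\qquad\partial_\nu F'(u)=0.$$
Thus $F'(u)\in L^2(W)$, and (9) says that $u=v_h$ with $h=R-AF'(u)\in L^2(Q)$. So $u\in Z$, and $\mu=Au+F'(u)\in L^\infty(H)\cap L^2(W)$.

For uniqueness, test the differences of the three equations with $\bar u$, $\bar\mu$ and $\bar\sigma$. The terms $(\nabla\bar\mu,\nabla\bar u)$ cancel. With $y=\|\bar u\|^2+\|\bar\sigma\|^2$, we get
$$\tfrac12y'+\|\bar\mu\|^2\le(\bar R,\bar u-\bar\sigma)+\big(F'(u_1)-F'(u_2),\bar\mu\big).$$
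Since $u_1$ and $u_2$ are bounded, $\|F'(u_1)-F'(u_2)\|\le C\|\bar u\|$. Also,
$$\|\bar R\|\le C\big(\|\bar\sigma\|+\|\bar\mu\|+\|z_2\|_\infty\|\bar u\|\big).$$
Young's inequality gives $y'\le C(1+\|z_2\|_\infty)\,y$, and the coefficient is integrable because $z_2\in L^2(W)$. Gronwall's lemma gives $y=0$, and then $\bar\mu=0$. ∎
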